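\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\g{\gamma}
\def\e{\epsilon}
\def\la{\lambda}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Sharp Determinant Inequalities]{Sharp Determinant Inequalities for Fractional GJMS Operators on Poincar\'e-Einstein Four-Manifolds}
\author{Claude}
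\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, among all Poincar\'e-Einstein four-manifolds whose conformal infinity has nonnegative Yamabe constant, hyperbolic space uniquely maximizes the zeta-regularized determinant of the fractional GJMS operator of any order $2\g\in(0,2)$.
No assumption is made on the topology or on closeness to the hyperbolic metric.
Moreover, the deficit in the logarithm of the determinant is at least a constant, depending only on $\g$, times the deficit in the renormalized volume.
On the four-ball it therefore controls the $L^2$ norm of the Weyl tensor.
The proof combines the sharp trace inequality with Laplacian comparison for Busemann functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

For $\g\in(0,1)$, the fractional Laplacian $(-\Delta)^\g$ on $\R^n$ is the Fourier multiplier $|\xi|^{2\g}$.
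Caffarelli and Silvestre \cite{CS} showed that its quadratic form is the minimum of a local energy: if $\phi(w,0)=f(w)$, then
\begin{equation}\label{eq:CS}
 d_\g\int_{\R^n}f(-\Delta)^\g f\,dw\le\int_{\R^{n+1}_+}|\nabla\phi|^2r^{1-2\g}\,dw\,dr,
 \qquad d_\g=2^{1-2\g}\frac{\Gamma(1-\g)}{\Gamma(\g)},
\end{equation}
with equality when $\operatorname{div}(r^{1-2\g}\nabla\phi)=0$.

The curved setting for \eqref{eq:CS} is a Poincar\'e-Einstein manifold $(X^{n+1},M^n,g_+)$.
Here $X$ is the interior of a compact manifold with boundary $M$, $\Ric(g_+)=-ng_+$, and each metric $h$ in the conformal infinity determines a geodesic defining function $r$ with $g_+=r^{-2}(dr^2+h_r)$ near $M$ and $h_0=h$.
Put $a=\frac n2-\g$.
Following Graham and Zworski \cite{GZ}, one solves
\begin{equation}\label{eq:poisson}
 \Delta_+U+a(n-a)U=0,\qquad U=r^aU_1+r^{n-a}U_2,\qquad U_1|_M=f,
\end{equation}
with $U_1,U_2$ smooth up to $M$, and defines the fractional GJMS operator by
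\[
 P_\g f=2^{2\g}\frac{\Gamma(\g)}{\Gamma(-\g)}U_2|_M .
\]
It is a self-adjoint, conformally covariant pseudodifferential operator with principal symbol $|\xi|_h^{2\g}$, and it depends on the whole of $(X,g_+)$.
After work of Chang-Gonz\'alez \cite{CGo} and Case-Chang \cite{CC}, Case \cite[Theorem 1.1]{Ca} obtained the following sharp trace inequality, which we state after an integration by parts.

\begin{theoremalph}\label{thm:A}
Let $\g\in(0,1)$ and suppose $\la_1(-\Delta_+)>\frac{n^2}4-\g^2$.
If $U=r^a\phi$, where $\phi\in W^{1,2}(\overline X,r^{1-2\g})$ has trace $f$, then
\[
 d_\g\int_MfP_\g f\le\lim_{\e\to0}\Big(\int_{r>\e}\big(|\nabla U|^2-a(n-a)U^2\big)+a\int_{r=\e}U^2\Big),
\]
the right side being computed with $g_+$.
Equality holds when $U$ solves \eqref{eq:poisson}.
\end{theoremalph}

Flynn, Lu and Yang \cite{FLY} developed boundary operators and trace inequalities of this kind for all higher orders.
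The spectral assumption holds whenever the Yamabe constant $Y(M,[h])$ is nonnegative, by a theorem of Lee \cite{Le}.

One of the main reasons for seeking sharp conformally invariant inequalities is to find the extremal metrics of functional determinants.
This was carried out by Onofri \cite{On} and Osgood-Phillips-Sarnak \cite{OPS} on surfaces, by Branson-Chang-Yang \cite{BCY} and Branson \cite{Br} on $S^4$ and $S^6$, and by Chang-Qing \cite{CQ} and Ache-Chang \cite{AC} on the four-ball.
These results compare metrics in one conformal class, where a Polyakov formula is available.
In odd dimensions the problem is different, since the determinant is a conformal invariant \cite{PR}.
One has to compare different conformal structures, and no local formula relates their determinants.
Local extremality of the round sphere was proved for the conformal Laplacian by Okikiolu \cite{Ok}, and M\o ller-\O rsted \cite{MO} found the Hessian at the sphere of a general conformally invariant functional.
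The computations of Bobev-Bueno-Vreys \cite{BBV} for the Dirac operator on Berger spheres indicate that such local extrema need not be global.

For the fractional GJMS operators, the determinant
\[
 \log\det P_\g=-\p_z\big|_{z=0}\operatorname{Tr}P_\g^{-z}
\]
was introduced by Guillarmou \cite{Gu}.
In the AdS/CFT correspondence it measures the change of the partition function under a double-trace deformation \cite{DD}.
For $n$ odd and $g_+$ sufficiently even, Guillarmou proved that it is independent of $h$ and related it to a generalized Krein spectral function.
He also evaluated it in constant curvature \cite[Theorem 1.3]{Gu}.
To state the case $n=3$, put
\[
 F(\g)=\frac\pi3\int_0^\g u\Big(\frac14-u^2\Big)\tan(\pi u)\,du,
\]
which is positive for $\g\in(0,1)$.

\begin{theoremalph}\label{thm:B}
For $\HH^4$ one has $\log\det P_\g=F(\g)$.
For a convex cocompact quotient $X$ of $\HH^4$ with Selberg zeta function $Z$, one has the meromorphic identity
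\[
 \det P_\g=\frac{Z(\frac32-\g)}{Z(\frac32+\g)}\,e^{\chi(X)F(\g)} .
\]
\end{theoremalph}

In this paper we solve the global extremal problem for $\det P_\g$ when $n=3$ and $\g\in(0,1)$.
To our knowledge, no global upper bound was known outside constant curvature.

\begin{theorem}\label{thm:main}
Let $\g\in(0,1)$ and let $(X^4,M^3,g_+)$ be a Poincar\'e-Einstein manifold with $Y(M,[h])\ge0$. Then
\[
 \log\det P_\g\le F(\g).
\]
Equality holds if and only if $(X,g_+)$ is the hyperbolic space $\HH^4$.
\end{theorem}

The second result bounds the deficit from below by the renormalized volume $V(X)$, the constant term in the expansion of $\Vol\{r>\e\}$; see \cite{Gr}.
Recall that $V(\HH^4)=4\pi^2/3$.

\begin{theorem}\label{thm:volume}
For each $\g\in(0,1)$ there is a constant $c_\g>0$, depending only on $\g$, such that every manifold as in Theorem \ref{thm:main} satisfies
\begin{equation}\label{eq:volume}
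 F(\g)-\log\det P_\g\ \ge\ c_\g\Big(\frac{4\pi^2}3-V(X)\Big)\ \ge\ 0 .
\end{equation}
\end{theorem}

\begin{remark}
The second inequality in \eqref{eq:volume} is known, see \cite{CQY}; our argument recovers it.
In Section \ref{sec:range} we show that the linear dependence on $V(X)$ cannot be improved, and that $\det P_\g$ has no upper bound when $\g$ is close to $\frac32$.
\end{remark}

Both theorems come from a pointwise inequality.
Each metric $h$ in the conformal infinity gives a function $\ell_h$ on $M$, the regularized diagonal value of the kernel of $\log P_\g$, whose integral is $\log\det P_\g$.
It also gives a signed distance function $t$ on $X$, equal to $-\log r$ near $M$, and a Busemann function $b_x$ for each $x\in M$.
These are defined in Sections \ref{sec:prelim} and \ref{sec:busemann}.
If the scalar curvature $R_h$ is nonnegative, then
\[
 T=\Delta_+t-3\qquad\text{and}\qquad B_x=3-\Delta_+b_x
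\]
are nonnegative measures.

\begin{theorem}\label{thm:pointwise}
For each $\g\in(0,1)$ there is $\kappa_\g>0$ such that, if $R_h\ge0$ on $M$ and $R_h=0$ in a neighborhood of $x$, then
\[
 \ell_h(x)\le-\kappa_\g\int_Xe^{-3b_x}\,d(T+B_x).
\]
\end{theorem}

To prove this we write the extended resolvent kernel of $(-\Delta)^\g$ as a function of $(b_x,t)$, transplant it to $X$, and apply Theorem \ref{thm:A}.
For a single value of the spectral parameter the resulting error has no evident sign.
After integration over the parameter it becomes homogeneous under dilations, and Laplacian comparison then gives it a sign.
Theorems \ref{thm:main} and \ref{thm:volume} follow by concentrating all the scalar curvature near one point of $M$, where a sphere splits off and contributes at most $F(\g)$.

Several ingredients have a history.
Transplanting model kernels under a Ricci bound goes back to Cheeger-Yau \cite{CY}.
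Comparison for the distance to infinity appears in Cai-Galloway \cite{CaG}, following Witten-Yau \cite{WY}, and distance functions were compared with defining functions in \cite{DJ,LQS}.
The conformal blow-up by the Green's function is the one used by Schoen \cite{Sc}.

\subsection{Application to the Four-Ball and the Dirichlet-to-Neumann Map}

Anderson's formula \cite{An} reads $8\pi^2\chi(X)=\frac14\int_X|W|^2+6V(X)$, where $|W|^2=W_{ijkl}W^{ijkl}$.
Substituting it in \eqref{eq:volume} gives a stability estimate that needs no smallness assumption.

\begin{corollary}
Every Poincar\'e-Einstein metric on the four-ball with $Y(S^3,[h])\ge0$ satisfies
\[
 \log\det P_\g+\frac{c_\g}{24}\int_X|W|^2\le F(\g),\qquad 0<\g<1 .
\]
\end{corollary}

If $\overline g$ is a smooth compactification of $g_+$, then $P_{1/2}$ is the conformal Dirichlet-to-Neumann map $u|_M\mapsto\p_\nu u+\frac13Hu$; see \cite{CGo}.
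Here $\Delta_{\overline g}u=\frac16R_{\overline g}u$, and $H$ is the trace of the second fundamental form.
For the Euclidean ball its eigenvalues are $j=1,2,\dots$ with multiplicity $j^2$, so $F(\frac12)=-\zeta'(-2)=\zeta(3)/4\pi^2$.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, the conformal Dirichlet-to-Neumann map has determinant at most $\exp(\zeta(3)/4\pi^2)$, with equality only for the conformal class of the Euclidean ball.
\end{corollary}

\subsection{Outline of Paper}
Section \ref{sec:prelim} introduces $t$ and $\ell_h$.
Section \ref{sec:busemann} compares the joint distribution of $(b_x,t)$ with that of hyperbolic space.
Section \ref{sec:concentration} treats the concentrating metrics and the renormalized volume.
The three theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:range} gives the examples that limit them.

\section{Preliminaries}\label{sec:prelim}

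From now on $n=3$ and $Y(M,[h])\ge0$.
We take $X$ and $M$ connected; the second condition follows from the first by \cite{WY,CaG}.
The compactified metric is assumed smooth, which in this dimension is no restriction when the conformal infinity is smooth \cite{CDLS}.
Until Section \ref{sec:range} we fix $\g\in(0,1)$, so that $a=\frac32-\g$ satisfies $1<2a<3$.
We write $P=P_\g$, and $\Lambda=(-\Delta)^\g$ on $\R^3$.
The volume measures of $g_+$ and $h$ are $dV$ and $d\mu_h$.
With $A_h$ the Schouten tensor, one has \cite{Gr}
\begin{equation}\label{eq:FG}
 h_r=h-r^2A_h+r^3k+O(r^4),\quad\tr_hk=0,\quad
 d\mu_{h_r}=\big(1-\tfrac18R_hr^2+O(r^4)\big)d\mu_h .
\end{equation}

Fix a small $r_0$.
Let $t=-\log r$ on the collar $\{r\le r_0\}$, and let $t=-\log r_0-\dist(\cdot,\{r=r_0\})$ on the rest of $X$.
This function does not depend on $r_0$.
It is proper and $1$-Lipschitz, and $|\nabla t|=1$ almost everywhere.

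\begin{lemma}\label{lem:t}
If $R_h\ge0$, then $T=\Delta_+t-3$ is a nonnegative Radon measure. Near $M$ its density is $\frac14R_hr^2+O(r^4)$.
\end{lemma}

\begin{proof}
The expansion follows from \eqref{eq:FG}.
Along a normal geodesic, up to the cut locus, the Riccati equation gives $\p_t\Delta_+t\le3-\frac13(\Delta_+t)^2$.
Hence $e^{2t}(\Delta_+t-3)$ is nonincreasing in $t$, and its limit as $t\to\infty$ is $\frac14R_h\ge0$.
The singular part of $\Delta_+t$ is nonnegative because $t$ is locally semiconvex.
\end{proof}

Suppose $R_h\ge0$.
We have $(\Delta_++a(3-a))e^{-at}=-ae^{-at}T$.
Theorem \ref{thm:A} with $U=e^{-at}\phi$ therefore becomes
\begin{equation}\label{eq:trace}
 d_\g\gen{f,Pf}\le\int_Xe^{-2at}\big(|\nabla\phi|^2\,dV+a\phi^2\,dT\big).
\end{equation}
It applies to every bounded, locally Lipschitz $\phi$ for which the right side is finite, and $f$ is then the limit of $\phi$ along almost every normal line.
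The equality case shows that $P>0$, as in \cite{GQ}.
Indeed $T\ne0$, since otherwise $t$ would be smooth with $|\nabla t|=1$ at its minimum.

We next define $\ell_h$, for any $h$ in the conformal class.
Let $w$ be normal coordinates at $x\in M$.
The operator $P$ is a classical pseudodifferential operator, whose homogeneous symbols are found by solving \eqref{eq:poisson} recursively from the Taylor series of $h_r$ \cite{JS,GZ}.
By Seeley's construction \cite{Se}, $P^{-z}$ has a local symbol $\sigma^z\sim\sum_j\sigma^z_j$, with $\sigma_j^z$ homogeneous of degree $-2\g z-j$.
Give weight $m$ to the Taylor coefficients of order $m$ of $h_r(w)$ at $(w,r)=0$.
Both constructions commute with dilations and orthogonal maps.
Thus $\p_w^\alpha\sigma^z_j(0,\xi)$ is a universal $O(3)$-equivariant polynomial of weight $j+|\alpha|$ in these coefficients.
The coefficients of weight one vanish, those of weight two are linear in the curvature of $h$, and those of weight three are linear in its covariant derivative and in $k$.
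Since $-I\in O(3)$ and $\tr_hk=0$,
\begin{equation}\label{eq:invariants}
 \begin{gathered}
 \text{every invariant scalar of weight $1$ or $3$ vanishes, and}\\
 \text{every invariant scalar of weight $2$ is a multiple of $R_h(x)$.}
 \end{gathered}
\end{equation}

In particular $\sigma_3^z(0,\cdot)$ has mean zero on the unit sphere for all $z$.
The continuation $K_z(x)$ of the diagonal value of the kernel of $P^{-z}$ is therefore holomorphic near $z=0$.
It equals the finite part, as $N\to\infty$, of $(2\pi)^{-3}\int_{|\xi|<N}\sigma^z(0,\xi)\,d\xi$, and so $K_0=0$.
We set
\[
 \ell_h(x)=-\p_z\big|_{z=0}K_z(x),\qquad\text{so that}\qquad\log\det P=\int_M\ell_h\,d\mu_h .
\]
Since $K_0=0$, the measure $\ell_h\,d\mu_h$ is unchanged when $h$ is multiplied by a constant.
The operator of $e^{2\tau\omega}h$ is conjugate to $e^{-2\g\tau\omega}P$.
Hence $\p_\tau\operatorname{Tr}P^{-z}=2\g z\int\omega K_z=O(z^2)$, and $\det P$ does not depend on $h$.

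The following lemma recovers $\ell_h$ from the quadratic form of $\log P$.
Fix a radial $\varphi\in C_c^\infty(\R^3)$ with integral one, and let $\varphi_\delta(w)=\delta^{-3}\varphi(w/\delta)$.
We also regard radial functions as functions of the radius.

\begin{lemma}\label{lem:mollify}
Suppose $R_h(x)=0$.
Let $\rho\ge0$ be a measurable function on $M$, with a positive lower bound outside each neighborhood of $x$, such that
\begin{equation}\label{eq:rho}
 \rho=|w|+O(|w|^3),\qquad\mu_h\{\rho<\delta\}=\tfrac{4\pi}3\delta^3+O(\delta^7).
\end{equation}
Then, with $f_\delta=\varphi_\delta(\rho)$,
\[
 \ell_h(x)\le\liminf_{\delta\to0}\big(\gen{f_\delta,(\log P)f_\delta}_M-\gen{\varphi_\delta,(\log\Lambda)\varphi_\delta}_{\R^3}\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma\sim\sum\sigma_j$ be the symbol of $\log P$.
Here $\sigma_0=2\g\log|\xi|_h$, and $\sigma_j$ is homogeneous of degree $-j$ for $j\ge1$.
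If $d\mu_h=J\,dw$, then
\[
 \gen{\varphi_\delta,(\log P)\varphi_\delta}_M=(2\pi)^{-3}\iint e^{iw\cdot\xi}\sigma(w,\xi)J(w)\varphi_\delta(w)\hat\varphi(\delta\xi)\,d\xi\,dw .
\]
The function $\sigma-\sigma_0-\sigma_1-\sigma_2-1_{|\xi|\ge1}\sigma_3$ is integrable in $\xi$, uniformly in $w$, and contributes $\ell_h(x)+o(1)$.
In the other four terms, expand $\sigma_jJ$ in $w$ to order $3-j$.
The Taylor remainders contribute $O(\delta|\log\delta|)$.
The terms of weights $1,2,3$ contribute invariant scalars, which vanish by \eqref{eq:invariants}.
Thus
\[
 \gen{\varphi_\delta,(\log P)\varphi_\delta}_M=\gen{\varphi_\delta,(\log\Lambda)\varphi_\delta}_{\R^3}+\ell_h(x)+o(1).
\]

The difference $e_\delta=f_\delta-\varphi_\delta$ is $O(\delta^{-1})$ and is supported in $\{|w|\le C\delta\}$.
As $\log P$ is bounded below, $\gen{e_\delta,(\log P)e_\delta}\ge-C\delta$.
It remains to show that $\gen{e_\delta,(\log P)\varphi_\delta}\to0$.

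There are no terms of weight one, so $\sigma-2\g\log|\xi|=O(|w|^2+|\xi|^{-2})$.
On the support of $e_\delta$ this gives $(\log P)\varphi_\delta=\psi_\delta+O(\delta^{-1})$, where $\psi_\delta=(\log\Lambda)\varphi_\delta$ is radial and $|\psi_\delta|+\delta|\psi_\delta'|\le C\delta^{-3}|\log\delta|$.
Let $H$ be the compactly supported function on $[0,\infty)$ with $H'=\varphi_\delta'\psi_\delta$.
The first part of \eqref{eq:rho} gives
\[
 e_\delta\,\psi_\delta(|w|)=H(\rho)-H(|w|)+O(\delta^{-2}|\log\delta|).
\]
The second part of \eqref{eq:rho} also holds for $|w|$, because $R_h(x)=0$.
Since $|H'|\le C\delta^{-7}|\log\delta|$, the integrals of $H(\rho)$ and $H(|w|)$ differ by $O(\delta|\log\delta|)$.
The other errors are integrated over a set of volume $O(\delta^3)$, and the lemma follows.
\end{proof}

\section{Busemann Functions}\label{sec:busemann}

For $x\in M$ let $c_x(\tau)$ be the point of the collar over $x$ with $r=e^{-\tau}$, and define
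\[
 b_x(q)=\lim_{\tau\to\infty}\big(\dist(q,c_x(\tau))-\tau\big).
\]
The function $b_x$ is $1$-Lipschitz.
From every point there is a geodesic ray, which we call a ray of $b_x$, along which $b_x$ decreases at unit speed.
Thus $|\nabla b_x|=1$ almost everywhere.
By Laplacian comparison, $B_x=3-\Delta_+b_x$ is a nonnegative Radon measure.
The definition of $t$ gives
\begin{equation}\label{eq:tmin}
 t=-\min_{x\in M}b_x .
\end{equation}
If $h$ is replaced by $e^{2\omega}h$, the new normal geodesic at $x$ is asymptotic to the old one, and $b_x$ is replaced by $b_x+\omega(x)$.
Hence $B_x$ and $e^{-3b_x}d\mu_h(x)$ do not depend on $h$.

Fix $x$, and write $b=b_x$ and $B=B_x$.
For a point $q=(w,r)$ near $x$ put $|q|^2=|w|^2+r^2$.
The Busemann function of the hyperbolic halfspace is $b_0=\log(|q|^2/r)$.

\begin{lemma}\label{lem:pole}
There are $\delta_0,C>0$, independent of $x$, such that
\begin{equation}\label{eq:pole}
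 |b-b_0|\le C|q|^2,\qquad B\le C|q|^2r^2\,dV\qquad\text{on }\{|q|\le\delta_0\},
\end{equation}
and $|b-t|\le C$ on the rest of $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:FG}, $h_r=dw^2+O(|q|^2)$.
Hence, for $C\ge1$,
\[
 |\nabla(b_0-C|q|^2)|^2=1+r^2\big(O(1)-4C+O(C^2|q|^2)\big).
\]
This is at most $1$ on $\{|q|\le\delta_0\}$ if $C$ is large and then $\delta_0$ is small.
On $\{|q|=\delta_0\}$ the function $b_0-C|q|^2$ equals $t$ plus a constant, and we extend it to $X$ by that formula.
The extension is $1$-Lipschitz and equals $-\tau+o(1)$ at $c_x(\tau)$, so it is a lower bound for $b$.

For the upper bound, follow the hyperbolic geodesic from $q$ to the origin, which is asymptotic to $c_x$.
With respect to hyperbolic arclength its $g_+$-speed is $1+O(r^2)$, and $|q|^2$ has derivative $-2r^2$.
Thus $b\le b_0+C|q|^2$.
Also $b-t$ is bounded above on $X$, because it does not increase along the outgoing normal lines of the collar.
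It remains to estimate $B$.

Along a ray of $b$ the function $b-t$ does not increase.
By what has been proved, a ray starting at a point $q$ with $|q|$ small stays in $\{|q'|\le2|q|\}$ and converges to the origin.
Cut off $h_r-dw^2$ at a small fixed radius.
This gives a complete metric on $\R^4_+$ which equals $g_+$ near the origin and has sectional curvature as close to $-1$ as we wish.
The preceding statements also hold for its Busemann function $b'$.
Along a ray of $b$ the difference $b-b'$ is nonincreasing and tends to zero.
So $b\ge b'$ near the origin, and by symmetry $b=b'$ there.
By \cite{HI}, $b$ is then $C^2$ near the origin, and $S=\nabla^2b-(g_+-db^2)$ satisfies $|S|\le\frac12$.

Parametrize the ray from $q$ by $\tau=b-\log|q|$.
The estimate for $b$ gives $r\le C|q|e^{-|\tau|}$ along it.
The curvature of $g_+$ is $-1+O(r^2)$ and $g_+$ is Einstein, so the Riccati equation gives
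\[
 \dot S+2S+S^2=O(r^2),\qquad\tr\dot S+2\tr S=-|S|^2 .
\]
Integrating the first equation from $-\infty$ yields $|S|\le C|q|^2e^{-3|\tau|/2}$.
The second then yields $-\tr S\le C|q|^4e^{-2\tau}$.
At $q$ itself $e^{-2\tau}\le Cr^2/|q|^2$, and $-\tr S=3-\Delta_+b$.
\end{proof}

We use the functions
\[
 s=\tfrac12(b-t),\qquad v=\tfrac12(b+t)\ge0 .
\]
Almost everywhere, $\gen{\nabla s,\nabla v}=0$ and $|\nabla s|^2+|\nabla v|^2=1$.
As $r\to0$ along a normal line, $e^s$ decreases to a limit $\rho$.
By Lemma \ref{lem:pole}, $\rho=|w|+O(|w|^3)$ near $x$, and $\rho$ lies between positive constants elsewhere.

The map $(s,v):X\to\R^2$ is proper.
Let $m_1$ and $m_2$ be the images under it of $|\nabla s|^2dV$ and $|\nabla v|^2dV$.
The images of $T$ and $B$ are again denoted by $T$ and $B$.
Let $m_3$ be the image of $\rho^{-3}d\mu_h$ under $s=\log\rho$.
In the hyperbolic halfspace with flat boundary metric, $e^s=|q|$, $e^v=|q|/r$, $T=B=0$, and the three measures are
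\[
 m_1^0=4\pi e^v(1-e^{-2v})^{1/2}ds\,dv,\quad
 m_2^0=4\pi e^{3v}(1-e^{-2v})^{3/2}ds\,dv,\quad m_3^0=4\pi\,ds .
\]
Put $n_i=m_i-m_i^0$.
For a measure $m$ on $\R^2$, let $\overline m$ be the image of $e^{-3s}m$ under projection to the $v$-axis.

\begin{lemma}\label{lem:measures}
Suppose $R_h\ge0$ on $M$ and $R_h=0$ near $x$.
Then $\rho$ satisfies \eqref{eq:rho}.
There is a measure $\nu$ on the $s$-axis such that $|n_2|\le e^{3v}\nu\otimes dv$, $|n_3|\le\nu$, and
\begin{equation}\label{eq:finite}
 \int e^{-\alpha s}d\nu+\int e^{-\alpha s-2av}d(|n_1|+T+B)<\infty\qquad(0<\alpha<4).
\end{equation}
Moreover,
\begin{equation}\label{eq:signs}
 \overline n_1=-\tfrac16(\overline T+\overline B),\qquad\overline n_2\le0,\qquad\int e^{-3s}dn_3\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla t=\nabla v-\nabla s$ and $\nabla b=\nabla v+\nabla s$.
For $f\in C_c^\infty(\R^2)$, integration by parts gives
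\begin{align*}
 \int f\,dT&=\int(f_s-3f)\,dm_1-\int(f_v+3f)\,dm_2,\\
 \int f\,dB&=\int(f_s+3f)\,dm_1+\int(f_v+3f)\,dm_2 .
\end{align*}
Subtracting the same identities for the model, we obtain in distributions on $\R^2$
\begin{equation}\label{eq:system}
 \p_sn_1=-\tfrac12(T+B),\qquad(\p_v-3)n_2=E:=3n_1+\tfrac12(T-B).
\end{equation}

Under dilations about the origin, $g_+$ converges to the hyperbolic metric.
After subtraction of a constant, $b$ converges to $b_0$ locally uniformly, and its gradient converges weakly.
Since $|\nabla s|^2=\frac12(1-\gen{\nabla b,\nabla t})$, the translates of $n_1$ tend weakly to zero at $s=-\infty$.
Also $n_2=0$ for $v<0$.
So \eqref{eq:system} integrates to
\begin{equation}\label{eq:solved}
 n_1=-\tfrac12(T+B)\big((-\infty,s]\times dv\big)\,ds,\qquad
 n_2=e^{3v}\,(e^{-3v}E)\big(ds\times[0,v]\big)\,dv .
\end{equation}
In particular $m_1\le m_1^0$.
In the collar, $e^{-3v}dV=e^{-3s}dt\,d\mu_{h_r}$.
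Hence, for $f\in C_c(\R)$,
\[
 \int f\,dm_3=\lim_{L\to\infty}\frac1L\int_{v\le L}f(s)e^{-3v}d(m_1+m_2),
\]
and $m_1$ does not contribute to the limit.

As $s$ is bounded above on $X$, $m_1$ vanishes for large $s$.
By \eqref{eq:solved}, the projection of $T+B$ to the $v$-axis is therefore $8\pi e^v(1-e^{-2v})^{1/2}dv$.
Since $2a>1$, the measure $e^{-2av}(T+B)$ is finite.
For small $\delta$, Lemmas \ref{lem:t} and \ref{lem:pole} give
\[
 \int_{s\le\log\delta}e^{-2av}d(T+B)\le C\int_{|q|\le2\delta}\Big(\frac r{|q|}\Big)^{2a-2}dw\,dr\le C\delta^4 .
\]
Let $\nu$ be the projection of $e^{-3v}|E|$ to the $s$-axis.
The last two facts and \eqref{eq:solved} imply \eqref{eq:finite}, the bound for $|n_2|$, and $\nu\{s\le\log\delta\}\le C\delta^4$.
The formula for $m_3$ shows that $n_3$ is the projection of $e^{-3v}E$ to the $s$-axis.
So $|n_3|\le\nu$, and \eqref{eq:rho} follows from $\mu_h\{\rho<\delta\}=\int_{s<\log\delta}e^{3s}dm_3$.

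Finally, multiply \eqref{eq:solved} by $e^{-3s}$ and integrate in $s$.
The first formula gives $\overline n_1=-\frac16(\overline T+\overline B)$.
The measure $\overline T$ then cancels in $\overline E$, leaving $\overline E=-\overline B\le0$.
This gives the other two statements in \eqref{eq:signs}.
\end{proof}

\section{Concentration and the Renormalized Volume}\label{sec:concentration}

We first estimate the integral over $M$ of the right side of Theorem \ref{thm:pointwise}.

\begin{lemma}\label{lem:D}
Let $t$ be any $1$-Lipschitz function on $X$ with $T=\Delta_+t-3\ge0$, and put
\[
 \mathcal D(T)=\int_M\int_Xe^{-3b_x}\,d(T+B_x)\,d\mu_h(x).
\]
Then $\mathcal D(T)\ge\frac{\pi^2}8T(X)$. If $\mathcal D(T)=0$, then $(X,g_+)$ is $\HH^4$.
\end{lemma}

\begin{proof}
Let $\Theta=\frac4{\pi^2}\int_Me^{-3b_x}d\mu_h(x)$.
Since $\int_{\R^3}(1+|w|^2)^{-3}dw=\pi^2/4$, Lemma \ref{lem:pole} shows that $\Theta\to1$ at $M$.
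From $\Delta_+e^{-3b_x}=3e^{-3b_x}B_x$ we get $\Delta_+\Theta\ge0$ and
\[
 \mathcal D(T)=\frac{\pi^2}4\Big(\int_X\Theta\,dT+\frac13\int_X\Delta_+\Theta\Big).
\]
For $\theta<1$ the function $f=(\theta-\Theta)_+$ has compact support, and
\[
 \int f^2dT=-\int\big(2f\gen{\nabla f,\nabla t}+3f^2\big)dV\le\frac13\int|\nabla f|^2dV=\frac13\int f\Delta_+\Theta\le\frac13\int\Delta_+\Theta .
\]
Letting $\theta\to1$ and using $1\le(1-\Theta)_+^2+2\Theta$ proves the inequality.

If $\mathcal D(T)=0$, then $\Delta_+b=3$ for some $b=b_x$.
So $b$ is smooth with $|\nabla b|=1$.
Bochner's formula gives $|\nabla^2b|^2=3$, which forces $\nabla^2b=g_+-db^2$.
Thus $X=\R\times\Sigma$ and $g_+=db^2+e^{2b}g_\Sigma$.
The complete three-manifold $\Sigma$ is Ricci flat, hence flat.
It is simply connected because a conformally compact manifold has positive injectivity radius.
\end{proof}

In the rest of this section $Y(M,[h])>0$, and we choose $h$ with $R_h>0$.
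Fix $p\in M$, with normal coordinates $w$.
Let $G$ be the Green's function of $L=-\Delta_h+\frac18R_h$ with pole $p$, normalized by $G\sim|w|^{-1}$.
Choose a smooth concave function $\Psi$ on $[0,\infty)$ which equals the identity on $[0,1]$ and is constant on $[2,\infty)$.
Set
\[
 G_\e=\e^{-1}\Psi(\e G),\qquad h^\e=G_\e^4h .
\]
These are smooth metrics, and $G_\e$ increases to $G$ as $\e\downarrow0$.
With $z=\e G$,
\[
 LG_\e=-\e\Psi''(z)|\nabla G|^2+\tfrac18R_h\e^{-1}\big(\Psi(z)-z\Psi'(z)\big)\ge0 .
\]
So $R_{h^\e}\ge0$, with equality on $\{\e G<1\}$.
In the coordinates $y=w/\e$, the metrics $\e^2h^\e$ converge in $C^\infty_{\rm loc}(\R^3)$ to $h^0=\Psi(1/|y|)^4dy^2$.
This limit is a smooth metric on $S^3=\R^3\cup\{\infty\}$, conformal to the round one.
We define $\ell_{h^0}$ using the filling $\HH^4$.

\begin{lemma}\label{lem:cap}
For every $N>0$,
\[
 \limsup_{\e\to0}\int_{|w|\le N\e}\ell_{h^\e}\,d\mu_{h^\e}\le\int_{|y|\le N}\ell_{h^0}\,d\mu_{h^0}.
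\]
\end{lemma}

\begin{proof}
Let $A_\e$ be the fractional GJMS operator of $\e^2h^\e$, and $A_0$ that of $h^0$.
By conformal covariance,
\[
 A_\e=\Psi(\e G)^{-3-2\g}\,\e^{2\g}P\,\Psi(\e G)^{3-2\g},
\]
where $P$ is the operator of $h$.
In the coordinates $y$, the symbol of $\e^{2\g}P$ is $\e^{2\g}\sigma_P(\e y,\xi/\e)$.
Locally in $y$, it converges to $|\xi|^{2\g}$ as a classical symbol on $\{|\xi|\ge1\}$, and boundedly with all $y$-derivatives on $\{|\xi|\le2\}$.
Thus $\eta A_\e\eta\to\eta A_0\eta$ as classical pseudodifferential operators, for every $\eta\in C_c^\infty(\R^3)$.

For $\la\ge0$ let $Q_\e(\la)$ be Seeley's parametrix of $A_\e+\la$ over a neighborhood of $\{|y|\le N\}$.
We keep a large fixed number of terms, and cut off the kernel to a fixed compact set.
For $|y|\le N$ put
\[
 \beta_\e=Q_\e(\la)\delta_y,\qquad e_\e=(A_\e+\la)\beta_\e-\delta_y .
\]
The terms of the parametrix are $O((1+\la)^{-1})$ in the symbol class $S^0$.
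Hence $(1+\la)\beta_\e$ is bounded in $H^{-2}$, the error $e_\e$ is a $C^2$ function, and $(1+\la)e_\e$ is bounded in $C^2_{\rm loc}(\R^3)$.
These bounds are uniform in $\e,\la,y$, and $\beta_\e\to\beta_0$, $e_\e\to e_0$ in the same spaces.

The difference $(A_\e+\la)^{-1}\delta_y-\beta_\e=-(A_\e+\la)^{-1}e_\e$ is continuous.
Its value at $y$ is $\gen{e_\e,(A_\e+\la)^{-1}e_\e}-\gen{\beta_\e,e_\e}$.
Insert this in $A^{-z}=\frac{\sin\pi z}\pi\int_0^\infty\la^{-z}(A+\la)^{-1}d\la$ and differentiate at $z=0$.
The result is
\[
 \ell_{\e^2h^\e}(y)=\ell_\e^{\rm loc}(y)+\int_0^\infty\gen{\beta_\e,e_\e}\,d\la-\int_0^\infty\gen{e_\e,(A_\e+\la)^{-1}e_\e}\,d\la ,
\]
and the same formula holds for $h^0$.
Here $\ell^{\rm loc}_\e$ is the contribution of $Q_\e$.
It is an explicit expression in finitely many derivatives of finitely many homogeneous symbols of $A_\e$, so it converges uniformly to $\ell_0^{\rm loc}$.
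The second term converges boundedly, by dominated convergence.
The last integrand is nonnegative, and for each $u\in C_c^\infty(\R^3)$,
\[
 \gen{e_\e,(A_\e+\la)^{-1}e_\e}\ge2\gen{e_\e,u}-\gen{u,(A_\e+\la)u}\longrightarrow2\gen{e_0,u}-\gen{u,(A_0+\la)u}.
\]
Such $u$ are dense in $H^\g(S^3)$, so the supremum of the limit over $u$ is $\gen{e_0,(A_0+\la)^{-1}e_0}$.
Fatou's lemma in $(y,\la)$ completes the proof.
\end{proof}

Let $t_\e$ and $T_\e$ be associated with $h^\e$, while $b_x$ remains normalized by $h$.
By \eqref{eq:tmin}, $t_\e=-\min_x(b_x+2\log G_\e(x))$.
These functions decrease, locally uniformly, to the $1$-Lipschitz function
\begin{equation}\label{eq:that}
 \hat t=-\inf_{x\ne p}\big(b_x+2\log G(x)\big).
\end{equation}
Thus $T_\e$ converges weakly to $\hat T=\Delta_+\hat t-3\ge0$.

\begin{lemma}\label{lem:V}
If $\hat T(X)<\infty$, then $\hat T(X)=4\pi^2-3V(X)$.
\end{lemma}

\begin{proof}
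The geodesic defining function of $G^4h$ is $\hat r=e^\omega r$, where
\[
 2\omega_r+r\big(\omega_r^2+|d\omega|_{h_r}^2\big)=0,\qquad\omega|_{r=0}=2\log G .
\]
Write $d$ for the distance of $h$.
After dilation by $d(y,p)^{-1}$ about a point $y\in M\setminus\{p\}$, the data of this noncharacteristic problem are uniformly smooth, up to an additive constant.
So $\omega$ is smooth on $\Omega_c=\{(y,r):y\neq p,\ r\le c\,d(y,p)\}$ for some $c>0$.
Its Taylor series in $r$ has no terms of degree $1$ or $3$.

We claim that $\hat t=-\log\hat r$ on $\Omega_{c'}$ for a smaller $c'>0$.
Let $q=(y,r)\in\Omega_{c'}$.
Taking $x$ in \eqref{eq:that} to be the endpoint of the gradient line of $\hat r$ through $q$ gives $\hat t(q)\ge-\log\hat r(q)$.
For the converse, Lemma \ref{lem:pole} shows that $e^{b_x(q)}G(x)^2$ is comparable to
\[
 \frac{d(x,y)^2+r^2}{r\,d(x,p)^2}.
\]
So the infimum in \eqref{eq:that} may be taken over $d(x,y)\le Cr$.
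For such $x$ the ray of $b_x$ from $q$ stays in $\Omega_c$.
Along this ray $b_x+2\log G(x)-\log\hat r$ is nonincreasing, and its limit is nonnegative because $b_x\ge\log r$.
This proves the claim.

Now center the coordinates $q=(w,r)$ at $p$, and consider the functions $\hat t(\delta q)-\log\delta$ as $\delta\to0$.
On the cone $\{r\le c'|w|\}$ they converge to $b_0$, the difference tending to zero smoothly up to $r=0$.
Indeed, $e^{-b_0}$ is the geodesic defining function of $|w|^{-4}dw^2$.
Since $\hat T(X)<\infty$, every locally uniform subsequential limit $t_*$ satisfies $\Delta t_*=3$ on $\HH^4$.
Then $t_*-b_0$ is harmonic and vanishes on an open set, so $t_*=b_0$.

Let $\eta$ be a smooth, compactly supported function of $|q|$, equal to one near the origin, and let $\eta_\delta(q)=\eta(q/\delta)$.
By \eqref{eq:FG} and the form of the Taylor series of $\omega$, the flux of $(1-\eta_\delta)\nabla\hat t$ through $\{r=\e\}$ has no constant term in its expansion in $\e$.
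Taking constant terms in Green's formula gives
\begin{equation}\label{eq:green}
 \int_X(1-\eta_\delta)\,d\hat T=-3V(X)+\operatorname*{f.p.}_{\e\to0}\int_{r>\e}\big(3\eta_\delta+\gen{\nabla\eta_\delta,\nabla\hat t}\big)dV .
\end{equation}
The last expansion has no logarithmic term, so its finite part is unchanged by dilation.
As $\delta\to0$ it converges to
\[
 I=\operatorname{f.p.}\int_{\HH^4}\big(3\eta+\gen{\nabla\eta,\nabla b_0}\big)dV,
\]
by smooth convergence near $r=0$ and weak convergence of gradients elsewhere.
Thus $\hat T(X)=I-3V(X)$, with $I$ independent of $X$.
For $X=\HH^4$ the function $\hat t$ is a Busemann function and $\hat T=0$.
Hence $I=3V(\HH^4)=4\pi^2$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:pointwise}}

For $\la>0$ and $\delta\ge0$ let $u=(\Lambda+\la)^{-1}\varphi_\delta$, where $\varphi_0$ is the Dirac mass.
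Let $\phi$ be its Caffarelli-Silvestre extension, given by
\[
 \hat\phi(\xi,r)=\frac{\hat\varphi(\delta\xi)\,\mathcal K(r|\xi|)}{|\xi|^{2\g}+\la},\qquad
 \mathcal K(z)=\frac{2^{1-\g}}{\Gamma(\g)}z^\g\mathrm K_\g(z),
\]
with $\mathrm K_\g$ the modified Bessel function.
Since $\phi$ is radial in $w$, it is a smooth function of $(s,v)\in\R\times[0,\infty)$, where $|q|=e^s$ and $r=e^{s-v}$.
In these variables,
\[
 \p_s=w\cdot\p_w+r\p_r,\qquad\p_v=-r\p_r+r^2|w|^{-1}\p_{|w|}.
\]
We also put
\[
 \Xi=\frac{\varphi_\delta^2}{1+\la}-2\varphi_\delta u+\la u^2=(1+\la)\Big(u-\frac{\varphi_\delta}{1+\la}\Big)^2-u^2,
\]
regarded as a function of $s=\log|w|$.

\medskip\noindent\textbf{Step 1. Euclidean estimates.}
We claim that, uniformly in $\delta\ge0$,
\begin{equation}\label{eq:bounds}
 \int_0^\infty\big(\phi^2+\phi_s^2+e^{4\g v}\phi_v^2\big)d\la\le Ce^{(2\g-6)s},\qquad
 \int_0^\infty|\Xi|\,d\la\le C(1+|s|)e^{-6s}.
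\end{equation}
Uniformly in $\delta$,
\[
 |\p_\xi^\alpha\hat u|\le C_\alpha(1+\la)^{-1}(1+|\xi|^{-2\g})|\xi|^{-|\alpha|}.
\]
Also $|\mathcal K(z)|\le Ce^{-z/2}$, and $|(z\p_z)^j\mathcal K|\le C_jz^{2\g}e^{-z/2}$ for $j\ge1$.
On $\{|q|=1\}$, decompose the inverse Fourier integral dyadically.
For $|\xi|\ge1$, integrate by parts if $|w|\ge\frac12$, and use the exponential decay if $r\ge\frac12$.
This gives
\[
 |\p_w^\alpha\phi|\le C_\alpha(1+\la)^{-1},\qquad|r\p_r\phi|\le Cr^{2\g}(1+\la)^{-1}.
\]
The same argument gives $|u-\varphi_\delta/(1+\la)|\le C(1+\la)^{-2}$ on $\{|w|=1\}$.
This proves \eqref{eq:bounds} at $s=0$.
The general case follows by scaling.
The only term that does not scale exactly is $\varphi_\delta^2/(1+\la)$, and it produces the additional error $2\g|s|\varphi_\delta^2\le C|s|e^{-6s}$.

The same estimates allow us to let $\delta\to0$ under the integrals, at each fixed $(s,v)$.
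For $\delta=0$, homogeneity gives
\[
 \int_0^\infty(\phi^2,\phi_s^2,\phi_v^2)\,d\la=e^{(2\g-6)s}\big(g_0(v),g_1(v),g_2(v)\big),\qquad
 \int_0^\infty\Xi\,d\la=\int_0^\infty\la u^2d\la=g_3e^{-6s},
\]
with all $g_i\ge0$.
The resolvent kernel of $\Lambda$ is positive, so for $\delta=0$ the function $\phi$ is positive and continuous on the closed half-sphere $\{|q|=1\}$.
Hence $\inf g_0>0$.
Differentiating the formula for $\int\phi^2d\la$ in $s$ and applying the Cauchy-Schwarz inequality gives $g_1\ge(3-\g)^2g_0$.
Since $\frac16(3-\g)^2=a+\frac16\g^2$, this says that
\begin{equation}\label{eq:key}
 \tfrac16g_1\ge\big(a+\tfrac16\g^2\big)g_0 .
\end{equation}

\medskip\noindent\textbf{Step 2. Transplantation.}
Let $\delta>0$ and $f_\delta=\varphi_\delta(\rho)$.
Regard $\phi(s,v)$ as a function on $X$, using the functions $s,v$ of Section \ref{sec:busemann}.
It is bounded and locally Lipschitz, its boundary value is $\tilde u=u(\rho)$, and
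\[
 |\nabla\phi|^2=\phi_s^2|\nabla s|^2+\phi_v^2|\nabla v|^2 .
\]
By \eqref{eq:bounds} and Lemma \ref{lem:measures}, its energy is finite for almost every $\la$.
Since $P+\la>0$,
\[
 -\gen{f_\delta,(P+\la)^{-1}f_\delta}\le\gen{\tilde u,P\tilde u}+\la\|\tilde u\|^2-2\gen{f_\delta,\tilde u}.
\]
We estimate $\gen{\tilde u,P\tilde u}$ by \eqref{eq:trace} and obtain
\begin{multline*}
 \frac{\|f_\delta\|^2}{1+\la}-\gen{f_\delta,(P+\la)^{-1}f_\delta}\\
 \le\frac1{d_\g}\int e^{2a(s-v)}\big(\phi_s^2\,dm_1+\phi_v^2\,dm_2+a\phi^2\,dT\big)+\int e^{3s}\,\Xi\,dm_3 .
\end{multline*}
In the model this is an equality, by \eqref{eq:CS}.
Subtract that equality, and integrate in $\la$ using $\log P=\int_0^\infty((1+\la)^{-1}-(P+\la)^{-1})d\la$:
\begin{multline}\label{eq:comparison}
 \gen{f_\delta,(\log P)f_\delta}-\gen{\varphi_\delta,(\log\Lambda)\varphi_\delta}\\
 \le\int_0^\infty\Big[\frac1{d_\g}\int e^{2a(s-v)}\big(\phi_s^2\,dn_1+\phi_v^2\,dn_2+a\phi^2\,dT\big)+\int e^{3s}\,\Xi\,dn_3\Big]d\la .
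\end{multline}

\medskip\noindent\textbf{Step 3. The sign.}
Note that $2a+2\g-6=-3$.
By \eqref{eq:bounds}, after integration in $\la$ the coefficients of $n_1$ and $T$ in \eqref{eq:comparison} are at most $Ce^{-3s-2av}$.
That of $n_2$ is at most $Ce^{-3s-(3+2\g)v}$, and that of $n_3$ is at most $C(1+|s|)e^{-3s}$ in absolute value.
These bounds are integrable by Lemma \ref{lem:measures}.
We may therefore use Fubini's theorem and let $\delta\to0$.
With Lemma \ref{lem:mollify} we get
\[
 \ell_h(x)\le\frac1{d_\g}\int e^{-2av}\big(g_1\,d\overline n_1+g_2\,d\overline n_2+ag_0\,d\overline T\big)+g_3\int e^{-3s}dn_3 .
\]
By \eqref{eq:signs} and \eqref{eq:key},
\[
 \ell_h(x)\le-\frac{\g^2}{6d_\g}\int_Xe^{-3s-2av}g_0(v)\,d(T+B).
\]
Finally $e^{-3s-2av}=e^{-3b}e^{2\g v}\ge e^{-3b}$.
The theorem follows with $\kappa_\g=\g^2\inf g_0/(6d_\g)$.
\qed

\subsection*{Proof of Theorems \ref{thm:main} and \ref{thm:volume}}

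We take
\[
 c_\g=\min\Big\{\frac{3\pi^2}8\kappa_\g,\ \frac{3F(\g)}{4\pi^2}\Big\}.
\]

Suppose first that $Y(M,[h])>0$, and use the metrics $h^\e$ of Section \ref{sec:concentration}.
Fix $N\ge2$, and let $M_\e=M\setminus\{|w|\le N\e\}$.
For small $\e$ we have $\e G<1$ on $M_\e$, so Theorem \ref{thm:pointwise} applies to $h^\e$ at every point of $M_\e$.
Since $e^{-3b_x}d\mu_h(x)$ is conformally invariant,
\[
 \log\det P\le\int_{|w|\le N\e}\ell_{h^\e}\,d\mu_{h^\e}-\kappa_\g\int_{M_\e}\int_Xe^{-3b_x}\,d(T_\e+B_x)\,d\mu_h(x).
\]
The sets $M_\e$ exhaust $M\setminus\{p\}$, and $T_\e\to\hat T$ weakly.
So the lower limit of the double integral is at least $\mathcal D(\hat T)$.
Apply Lemma \ref{lem:cap} to the first integral, and then let $N\to\infty$.
By conformal invariance and Theorem \ref{thm:B}, $\int_{S^3}\ell_{h^0}d\mu_{h^0}=F(\g)$.
Therefore
\begin{equation}\label{eq:final}
 \log\det P\le F(\g)-\kappa_\g\mathcal D(\hat T).
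\end{equation}
In particular $\mathcal D(\hat T)$ is finite.
Lemmas \ref{lem:D} and \ref{lem:V} now give
\[
 \mathcal D(\hat T)\ge\frac{\pi^2}8\hat T(X)=\frac{3\pi^2}8\Big(\frac{4\pi^2}3-V(X)\Big)\ge0,
\]
which proves \eqref{eq:volume}.
If $\log\det P=F(\g)$, then $\mathcal D(\hat T)=0$ by \eqref{eq:final}, and $X=\HH^4$ by Lemma \ref{lem:D}.
Conversely, equality holds for $\HH^4$ by Theorem \ref{thm:B}.

If $Y(M,[h])=0$, choose $h$ scalar flat.
Green's formula, as in \eqref{eq:green} but with no cutoff, gives $T(X)=-3V(X)$, so $V(X)\le0$.
Theorem \ref{thm:pointwise} applies at every point, and Lemma \ref{lem:D} gives
\[
 \log\det P\le-\kappa_\g\mathcal D(T)\le c_\g V(X)\le F(\g)-c_\g\Big(\frac{4\pi^2}3-V(X)\Big).
\]
In this case $\log\det P\le0<F(\g)$, so equality in Theorem \ref{thm:main} does not occur.
\qed

\section{On the Range of $\g$ and the Remainder}\label{sec:range}

The following examples, which are a consequence of Theorem \ref{thm:B}, limit how far the results can be improved.

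\begin{proposition}\label{prop:examples}
For each integer $m\ge1$ there is a sequence of Poincar\'e-Einstein four-manifolds $X_j$, with conformal infinities of positive Yamabe constant, such that
\[
 V(X_j)=\frac{4\pi^2}3(1-m),\qquad\lim_{j\to\infty}\log\det P_\g=(1-m)F(\g)\quad\text{for all }0<\g<\tfrac32 .
\]
\end{proposition}

\begin{proof}
Take $m$ hyperbolic translations of $\HH^4$ with distinct fixed points.
For large $j$ their $j$-th powers generate a Schottky group, and we let $X_j$ be the quotient.
Then $\chi(X_j)=1-m$, and Anderson's formula gives $V(X_j)$.
A closed geodesic represented by a cyclically reduced word of length $l$ has length at least $lL_j$, where $L_j\to\infty$.
So the critical exponent tends to zero, and the Euler product shows that $Z(\sigma)\to1$ for every $\sigma>0$.
The Yamabe constant is positive once the critical exponent is less than $\frac12$ \cite{Na}.
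Now apply Theorem \ref{thm:B}.
\end{proof}

Since $F(\g)\to-\infty$ as $\g\to\frac32$, letting $m\to\infty$ shows that $\det P_\g$ is unbounded above for $\g$ near $\frac32$.
Thus Theorem \ref{thm:main} cannot hold on the whole range $0<\g<\frac n2$.

For $\g\in(0,1)$, the two deficits in \eqref{eq:volume} tend to $mF(\g)$ and $4\pi^2m/3$ along these sequences.
So the remainder cannot be replaced by a superlinear function of the volume deficit, and any admissible constant satisfies $c_\g\le3F(\g)/4\pi^2$.
We have not determined whether this last value is admissible.

\end{document}
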